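\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[sort,comma]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{\Large On a Short Proof of the Strong Feller Property of Regime-Switching Jump Diffusion Processes with Countable Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
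This note gives a short proof of the theorem of Xi and Zhu on the strong Feller property of regime-switching jump diffusions with countably many regimes. On a short initial time interval the process is unlikely to switch or to make a large jump, and this alone exhibits its semigroup as a uniform limit of strong Feller operators. The argument needs no transition densities and no regularity or finite range of the switching rates, and it also yields the converse. Direct proofs of existence, uniqueness and the Feller property are included. Finally, exponential ergodicity is derived under an additional irreducibility condition, and an example shows that this condition cannot be dropped.

\bigskip
\noindent{\bf Running Title.} Strong Feller property of switching jump diffusions

\bigskip
\noindent{\bf MR Subject Classification.} 60J25, 60J27, 60J35, 60J60.
\end{abstract}

\section{Introduction}\label{sec:intro}

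A regime-switching jump diffusion $(X,\La)$ describes a system that is driven by Brownian and Poisson noise and whose coefficients change at random times. Background on switching models and their applications can be found in \citet{MY} and \citet{YZ}. When the switching rates depend on the position $X$, neither component is Markov by itself, and it is natural to ask which properties of the dynamics in the individual regimes pass to the pair. The strong Feller property is of particular interest because of its role in ergodic theory.

\citet{XZ} studied this question for countably many regimes. All numbered references to their paper are to the arXiv version. Their Theorem 5.2, which we take as the main result, gives the strong Feller property of $(X,\La)$ from that of the diffusion in each regime. Its proof follows \citet{Xi09}. It expands the transition function in the number of jumps, expands again for an auxiliary process with state-independent switching, applies the theorems of Lusin and Dunford--Pettis, and returns to $(X,\La)$ through a Radon--Nikodym derivative. This scheme is also used by \citet{XZZ}.

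Several other proofs are known in related settings. For diffusions without jumps, \citet{Shao} treats state-independent switching. \citet{Zhang} allows measurable, locally bounded, state-dependent rates; he conditions on the whole path of a truncated Poisson process, argues by induction over its jumps, and then removes the truncation. For jump diffusions, \citet{XYZ} first treat the process killed at the first switch and then recover $(X,\La)$ from a relation between resolvents. See \citet{KZ} for criteria in terms of the coefficients.

The proof given here has one step. Write $P_tf=P_s(P_{t-s}f)$ with $s$ small. Outside an event of probability $O(s)$, there is no switch and no large jump before time $s$. Hence the outer operator $P_s$ can be replaced by the semigroup of the initial regime, with a uniform error $O(s)$. Whatever happens after time $s$ is absorbed into the bounded measurable function $P_{t-s}f$ and is never examined. Approximation on a short initial interval is a classical device for killed and Feynman--Kac semigroups; see \citet{Chung} and \citet{CZ}. The closest use that we know of is Lemma 5.1 of \citet{XZW}, where it is applied to the process killed at the first switch, and a further argument restores the switching. Our observation is that it applies directly to $(X,\La)$, and to the jumps and the switches at once. No series, resolvent, change of measure or conditioning on jump times is then needed.

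So as not to rely on any result of \citet{XZ}, we also construct the process. Section \ref{sec:form} fixes the notation and assumptions. Sections \ref{sec:EU} and \ref{sec:F} prove existence and uniqueness and the Feller property, which are Theorems 2.1 and 3.3 of that paper. Section \ref{sec:SF} contains the main theorem and is independent of Section \ref{sec:F}. Section \ref{sec:EE} shows that Theorem 6.3 of that paper, on exponential ergodicity, is false as stated, and proves it with one more hypothesis. Section \ref{sec:CR} closes with some remarks.

\subsection{Formulation}\label{sec:form}

Let $\Ss=\{0,1,2,\dots\}$ carry the discrete topology and put $E=\R^d\times\Ss$. On a filtered probability space $(\Omega,\F,\{\F_t\},\Pp)$ satisfying the usual conditions, take three independent $\{\F_t\}$-noises: a $d$-dimensional Brownian motion $B$, a Poisson random measure $N$ on $\R_+\times U$ with $\sigma$-finite intensity $\dd t\,\Pi(\dd u)$, and a Poisson random measure $N_1$ on $\R_+\times\R_+$ with Lebesgue intensity. Let $\widetilde N$ be the compensated version of $N$, and fix a measurable $U_0\subset U$ with $\Pi(U\setminus U_0)<\infty$. We call the jumps with marks in $U\setminus U_0$ \emph{large}.

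The switching rates are Borel functions $q_{kl}\ge0$ on $\R^d$, for $l\ne k$, with finite sums $q_k=\sum_{l\neq k}q_{kl}$. As in Section 2 of \citet{XZ}, the switching is made precise by the representation of \citet{Sk}. Starting from $0$, lay half-open intervals $\Delta_{kl}(x)$ of length $q_{kl}(x)$ end to end, in the lexicographic order of $(k,l)$. Set $h(x,k,r)=\sum_{l\ne k}(l-k)\one_{\Delta_{kl}(x)}(r)$. The process $Z=(X,\La)$ is a c\`adl\`ag $E$-valued solution of
\begin{align}
\dd X(t)&=b(Z(t))\,\dd t+\sigma(Z(t))\,\dd B(t)+\int_{U_0}c(Z(t-),u)\,\widetilde N(\dd t,\dd u)\notag\\
&\qquad+\int_{U\setminus U_0}c(Z(t-),u)\,N(\dd t,\dd u),\label{eq:X}\\
\dd\La(t)&=\int_{\R_+}h(Z(t-),r)\,N_1(\dd t,\dd r).\label{eq:L}
\end{align}
Thus $\La$ moves from $k$ to $l$ at rate $q_{kl}(X(t))$.

\begin{Assumption}\label{A1}
The coefficients $b,\sigma,c$ are measurable, and there is $H>0$ such that, for all $x,y\in\R^d$ and $k\in\Ss$,
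\begin{gather*}
|b(x,k)|^2+|\sigma(x,k)|^2+\int_U|c(x,k,u)|^2\,\Pi(\dd u)\le H(1+|x|^2),\\
|b(x,k)-b(y,k)|^2+|\sigma(x,k)-\sigma(y,k)|^2+\int_U|c(x,k,u)-c(y,k,u)|^2\,\Pi(\dd u)\le H|x-y|^2.
\end{gather*}
\end{Assumption}

\begin{Assumption}\label{A2}
There is a nondecreasing unbounded $\varphi:\Ss\to\R_+$ such that, on $E$,
\[
q_k(x)\le H(k+1),\qquad \sum_{l\ne k}q_{kl}(x)\bigl(\varphi(l)-\varphi(k)\bigr)\le H\bigl(1+|x|^2+\varphi(k)\bigr).
\]
\end{Assumption}

These are Assumptions 1.1 and 1.2 of \citet{XZ}, without the H\"older condition on the rates. With $M_k=H(k+1)(k+2)/2$ we have $q_0+\dots+q_k\le M_k$, and therefore
\begin{equation}\label{eq:M}
h(x,k,r)=0\quad\text{whenever } r\ge M_k.
\end{equation}
The operator that appears in It\^o's formula for $Z$ is
\begin{align*}
\A V(x,k)&=\langle b,\nabla V\rangle+\tfrac12\operatorname{tr}(\sigma\sigma'\nabla^2V)+\sum_{l\ne k}q_{kl}(x)\bigl[V(x,l)-V(x,k)\bigr]\\
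&\quad+\int_U\bigl[V(x+c,k)-V(x,k)-\langle\nabla V,c\rangle\one_{U_0}(u)\bigr]\Pi(\dd u),
\end{align*}
where $b,\sigma,c$ and the derivatives of $V$ are evaluated at $(x,k)$.

Write $P_tf(z)=\E_zf(Z(t))$, and let $\|f\|$ be the supremum norm. The process is \emph{Feller} if $P_tf$ is continuous for every $t>0$ and bounded continuous $f$. It is \emph{strong Feller} if the same holds for every bounded Borel $f$.

The \emph{frozen equation} in regime $k$ is \eqref{eq:X} with $\La\equiv k$. Its solution from $x$ is denoted by $X^{(k)}_x$. We use the following classical facts about equations with Lipschitz coefficients; see Section IV.9 of \citet{IW} and Chapter 6 of \citet{App}.
\begin{itemize}
\item[(F1)] Started at a finite stopping time $\tau$ from an $\F_\tau$-measurable point $\xi$, the frozen equation has a global solution. It is given by a fixed measurable, nonanticipating function of $\xi$ and the increments of $(B,N)$ after $\tau$. A process that solves the same problem up to a later stopping time agrees with it up to that time.
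\item[(F2)] The process $X^{(k)}$ is Markov and Feller.
\end{itemize}

\section{Existence and Uniqueness}\label{sec:EU}

The construction is by interlacing, as in \citet{Zhang}, \citet{NY} and \citet{XZ}. Interlacing at the atoms of $N_1$, as Zhang does, gives uniqueness together with existence.

\begin{Theorem}\label{thm:EU}
Under Assumptions \ref{A1} and \ref{A2}, the system \eqref{eq:X}--\eqref{eq:L} has a pathwise unique global strong solution from each $z\in E$. The solution is strong Markov, and $(P_t)$ is a semigroup of Borel probability kernels.
\end{Theorem}

\begin{proof}
\emph{Step 1: construction and uniqueness.} Put $\tau_0=0$ and $Z(0)=z$. Suppose that $Z$ is defined on $[0,\tau_n]$, and let $j=\La(\tau_n)$. Let $(\tau_{n+1},r_{n+1})$ be the first atom of $N_1$ in $(\tau_n,\infty)\times[0,M_j)$. On $[\tau_n,\tau_{n+1}]$, let $X$ solve the frozen equation in regime $j$ from $X(\tau_n)$. Put $\La=j$ on $[\tau_n,\tau_{n+1})$ and
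\[
\La(\tau_{n+1})=j+h\bigl(X(\tau_{n+1}-),j,r_{n+1}\bigr).
\]
By \eqref{eq:M}, $Z$ solves the system up to $\tau_{n+1}$. Conversely, a solution that agrees with $Z$ up to $\tau_n$ cannot leave regime $j$ before $\tau_{n+1}$, again by \eqref{eq:M}. By (F1) and \eqref{eq:L} it agrees with $Z$ up to $\tau_{n+1}$. This gives existence and uniqueness before $\tau_\infty=\lim_n\tau_n$.

\emph{Step 2: $\tau_\infty=\infty$.} Let $W(x,k)=1+|x|^2+\varphi(k)$ and $C=1+3H+\Pi(U\setminus U_0)$. The two assumptions give
\[
\A W=2\langle x,b\rangle+|\sigma|^2+\int_U|c|^2\,\dd\Pi+2\int_{U\setminus U_0}\langle x,c\rangle\,\dd\Pi+\sum_{l\ne k}q_{kl}\bigl(\varphi(l)-\varphi(k)\bigr)\le CW.
\]
They also show that $\sum_{l\neq k}q_{kl}(x)\varphi(l)$ is locally bounded on $E$, so the compensators in It\^o's formula are finite. Hence $e^{-C(t\wedge\tau_n)}W(Z(t\wedge\tau_n))$ is a nonnegative local supermartingale, and so a supermartingale. By the maximal inequality,
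\[
\Pp\Bigl\{\sup_{t\le T\wedge\tau_n}W(Z(t))>a\Bigr\}\le e^{CT}W(z)/a\qquad(T,a>0).
\]
Let $n\to\infty$ and then $a\to\infty$. Since $\varphi(k)\to\infty$, almost surely $\La$ is bounded on $[0,T]\cap[0,\tau_\infty)$ by some random $m$. If $\tau_\infty\le T$, then $N_1$ has infinitely many atoms in the bounded set $[0,T]\times[0,M_m)$. This has probability zero.

\emph{Step 3: the Markov property.} By (F1), Step 1 expresses $Z$ as a measurable nonanticipating function $\Phi(Z(0);B,N,N_1)$. It applies equally to an $\F_0$-measurable initial value. For a finite stopping time $\tau$, the process $Z(\tau+\cdot)$ solves the system driven by the shifted noises. By uniqueness it equals $\Phi$ evaluated at $Z(\tau)$ and those noises. The shifted noises have the original law and are independent of $\F_\tau$. This proves the last assertion.
\end{proof}

\section{Feller Property}\label{sec:F}

The following condition is implied by the H\"older condition in Assumption 1.2 of \citet{XZ}. Their Assumption 3.1 is not needed.

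\begin{Assumption}\label{A3}
The functions $q_{kl}$ and $q_k$ are continuous.
\end{Assumption}

\begin{Theorem}\label{thm:F}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A3}, the process $(X,\La)$ is Feller.
\end{Theorem}

We use the classical iteration for the minimal solution of the backward equation, which goes back to \citet{Fe}.

\begin{proof}
For Borel $v\ge0$ on $E$, define
\[
Jv(x,k)=\int_0^{M_k}v\bigl(x,k+h(x,k,r)\bigr)\,\dd r=\bigl(M_k-q_k(x)\bigr)v(x,k)+\sum_{l\ne k}q_{kl}(x)v(x,l).
\]
For bounded Borel $g\ge0$, put $v_{n,t}(z)=\E_z[g(Z(t));\,t<\tau_n]$. Then $v_{0,t}=0$ and $v_{n,t}\uparrow P_tg$. Start from $(x,k)$. The variables $\tau_1$, $r_1$ and $X^{(k)}_x$ are independent, $\tau_1$ is exponential with rate $M_k$, and $r_1$ is uniform on $[0,M_k)$. In particular $X_x^{(k)}$ almost surely does not jump at $\tau_1$. Restarting at $\tau_1$ gives
\begin{equation}\label{eq:rec}
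v_{n+1,t}(x,k)=e^{-M_kt}\,\E g\bigl(X^{(k)}_x(t),k\bigr)+\int_0^te^{-M_ks}\,\E\bigl[(Jv_{n,t-s})\bigl(X^{(k)}_x(s),k\bigr)\bigr]\dd s.
\end{equation}

Each operation in \eqref{eq:rec} preserves nonnegative lower semicontinuous functions. For $J$, this holds because its coefficients are nonnegative and continuous. For the expectation, it follows from (F2) and monotone approximation by bounded continuous functions. For the time integral, it is Fatou's lemma. So if $g$ is continuous, every $v_{n,t}$ is lower semicontinuous, and so is the increasing limit $P_tg$. Given a bounded continuous $f$, apply this to $g=\|f\|\pm f$. Since $P_t1=1$, both $P_tf$ and $-P_tf$ are lower semicontinuous.
\end{proof}

\section{Strong Feller Property}\label{sec:SF}

Let $Y^{(k)}$ solve the frozen equation with the large jumps deleted:
\begin{equation}\label{eq:Y}
\dd Y(t)=b(Y(t),k)\,\dd t+\sigma(Y(t),k)\,\dd B(t)+\int_{U_0}c(Y(t-),k,u)\,\widetilde N(\dd t,\dd u).
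\end{equation}
Facts (F1) and (F2) apply to this equation too. Denote its semigroup by $R^{(k)}_t$. When $\Pi$ is finite and $U_0=\emptyset$, the process $Y^{(k)}$ is the diffusion called $X^{(k),0}$ in \citet{XZ}.

\begin{Assumption}\label{A4}
For every $k\in\Ss$, the process $Y^{(k)}$ is strong Feller.
\end{Assumption}

We come to the main theorem.

\begin{Theorem}\label{thm:SF}
Under Assumptions \ref{A1} and \ref{A2}, the process $(X,\La)$ is strong Feller if and only if Assumption \ref{A4} holds.
\end{Theorem}

\begin{proof}
Fix $k$. Start $Z$ from $(x,k)$ and $Y^{(k)}$ from $x$, with the same noise. Let $\eta$ be the first time at which $N$ has an atom with mark in $U\setminus U_0$ or $N_1$ has one with mark in $[0,M_k)$. It is exponential with rate $\lambda_k=\Pi(U\setminus U_0)+M_k$, which does not depend on $x$. Before $\eta$ we have $\La=k$, and $X$ solves \eqref{eq:Y}, so $Z=(Y^{(k)},k)$. Therefore, for every bounded Borel $g$ on $E$ and every $s>0$,
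\begin{equation}\label{eq:key}
\sup_{x\in\R^d}\bigl|P_sg(x,k)-R^{(k)}_s[g(\cdot,k)](x)\bigr|\le2\|g\|\,\Pp\{\eta\le s\}\le2\lambda_ks\|g\|.
\end{equation}

Suppose that Assumption \ref{A4} holds. Let $f$ be bounded and Borel on $E$, let $0<s<t$, and take $g=P_{t-s}f$. Then $P_sg=P_tf$ and $\|g\|\le\|f\|$. By \eqref{eq:key}, the function $P_tf(\cdot,k)$ is uniformly within $2\lambda_ks\|f\|$ of the continuous function $R^{(k)}_s[g(\cdot,k)]$. Let $s\downarrow0$. A uniform limit of continuous functions is continuous, so $P_tf(\cdot,k)$ is continuous. As $\Ss$ is discrete, $(X,\La)$ is strong Feller.

Conversely, suppose that $(X,\La)$ is strong Feller. Let $f$ be bounded and Borel on $\R^d$, and take $g(x,l)=R^{(k)}_{t-s}f(x)$ for all $l$. By \eqref{eq:key}, the function $R^{(k)}_tf$ is uniformly within $2\lambda_ks\|f\|$ of the continuous function $P_sg(\cdot,k)$. Again let $s\downarrow0$.
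\end{proof}

\begin{Remark}
Theorem \ref{thm:SF} contains Theorem 5.2 of \citet{XZ}. That theorem assumes everything in Assumptions \ref{A1}, \ref{A2} and \ref{A4}, and in addition that
\begin{itemize}
\item[(i)] $\Pi$ is finite, $U_0=\emptyset$, and $x\mapsto c(x,k,\cdot)$ is Lipschitz into $L^1(\Pi)$;
\item[(ii)] each $Y^{(k)}$ has a transition density;
\item[(iii)] $x\mapsto(q_{kl}(x))_{l\neq k}$ is H\"older and Lipschitz into $\ell^1$;
\item[(iv)] for some $\kappa$, $q_{kl}\equiv0$ whenever $|k-l|>\kappa$.
\end{itemize}
None of (i)--(iv) was used. The strong Feller property of the frozen jump diffusions, proved separately in their Lemma 4.3, is the case $q_{kl}\equiv0$.
\end{Remark}

\begin{Remark}
The proof does not depend on how the switching is constructed. It uses only the semigroup property and a bound on the probability of an early switch or large jump. If the switching times are defined by exponential clocks, as in the first step of the construction in \citet{XZ}, then a switch occurs by time $s$ with probability at most $H(k+1)s$. So \eqref{eq:key} and the rest of the proof hold unchanged.
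\end{Remark}

\section{Exponential Ergodicity}\label{sec:EE}

In this section, as in Section 6 of \citet{XZ}, $\Pi$ is finite and $U_0=\emptyset$. For $f\ge1$ and a signed measure $\nu$, put $\|\nu\|_f=\sup_{|g|\le f}|\nu(g)|$.

\begin{Assumption}\label{A5}
(a) Any two distinct regimes $k,l$ are joined by a path $k=k_0,\dots,k_m=l$ with $q_{k_ik_{i+1}}\not\equiv0$ for each $i<m$.

(b) $R^{(k)}_t(x,O)>0$ for all $k\in\Ss$, $t>0$, $x\in\R^d$ and nonempty open $O\subset\R^d$.
\end{Assumption}

For continuous rates, part (a) is Assumption 6.2 of \citet{XZ}. Part (b) is not among the hypotheses of their Theorem 6.3. Their proof, however, uses positivity of the frozen transition probabilities, and this does not follow from the existence of densities. We follow their overall route, which rests on two results of \citet{MT} for a $\psi$-irreducible chain with kernel $P$.
\begin{itemize}
\item[(M1)] If $P$ is strong Feller, then compact sets are petite (Theorem 6.2.5).
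\item[(M2)] Suppose that $P$ is aperiodic and $Pf\le\beta f+L$, where $\beta<1$, $L<\infty$, and $f\ge1$ is finite with petite sublevel sets. Then $P$ has a unique invariant probability $\mu$, and $\|P^n(z,\cdot)-\mu\|_f\le C\theta^nf(z)$ for some $C<\infty$ and $\theta\in(0,1)$ (Lemma 15.2.8 and Theorem 16.0.1).
\end{itemize}

\begin{Theorem}\label{thm:EE}
Let Assumptions \ref{A1}, \ref{A2}, \ref{A3}, \ref{A4} and \ref{A5} hold. Suppose that a nonnegative $V\in C^2(E)$ satisfies $V(x,k)\to\infty$ as $|x|\vee k\to\infty$, and that $\A V\le-\alpha V+\gamma$ for some $\alpha,\gamma>0$. Put $f=V+1$. Then there are a probability $\mu$ and constants $C<\infty$ and $\theta\in(0,1)$ such that
\[
\|P_t(z,\cdot)-\mu\|_f\le C\theta^tf(z)\qquad(t\ge0,\ z\in E).
\]
\end{Theorem}

\begin{proof}
The event that $N$ has no atom up to time $s$ is independent of $Y^{(k)}$, and on it $X^{(k)}_x(s)=Y^{(k)}(s)$. So Assumption \ref{A5}(b) also holds for $X^{(k)}$. Fix a nonempty open $O\subset\R^d$ and $l\in\Ss$, and let $g=\one_{O\times\{l\}}$. Letting $n\to\infty$ in \eqref{eq:rec} gives, for any $j\ne k$,
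\[
P_tg(x,k)\ge e^{-M_kt}\,\E g\bigl(X^{(k)}_x(t),k\bigr)+\int_0^te^{-M_ks}\,\E\bigl[q_{kj}\bigl(X_x^{(k)}(s)\bigr)\,P_{t-s}g\bigl(X^{(k)}_x(s),j\bigr)\bigr]\dd s.
\]
Call $k$ \emph{good} if $P_tg(x,k)>0$ for all $t>0$ and all $x$. The first term shows that $l$ is good. If $j$ is good and the open set $\{q_{kj}>0\}$ is nonempty, the second term shows that $k$ is good. By Assumption \ref{A5}(a), all regimes are good. Thus $P_t(z,\cdot)$ charges every nonempty open subset of $E$.

Fix $z_0\in E$ and put $\nu=P_1(z_0,\cdot)$. If $\nu(A)>0$, then $P_1(\cdot,A)$ is positive near $z_0$, by Theorem \ref{thm:SF}. Hence $P_n(z,A)>0$ for all $z$ and all $n\ge2$. So $P_1$ is $\nu$-irreducible and aperiodic, and compact sets are petite by (M1).

Since $V\ge0$, the bound on $\A V$ makes $\int_U V(x+c,k)\,\dd\Pi+\sum_{l\neq k}q_{kl}(x)V(x,l)$ locally bounded. By It\^o's formula, $e^{\alpha t}(V(Z(t))-\gamma/\alpha)$ is then a local supermartingale. It is bounded below on bounded time intervals, so Fatou's lemma gives
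\[
P_tV\le e^{-\alpha t}V+\gamma/\alpha.
\]
The sublevel sets of $f$ are compact, so (M2) applies to $P_1$. For each $s\geq0$, the measure $\mu P_s$ is also invariant for $P_1$, and hence equals $\mu$. Write $t=n+s$ with $n$ an integer and $0\le s<1$. Since $P_sf\le(1+\gamma/\alpha)f$,
\[
\|P_t(z,\cdot)-\mu\|_f\le(1+\gamma/\alpha)\|P_n(z,\cdot)-\mu\|_f\le(1+\gamma/\alpha)\,C\theta^{t-1}f(z).\qedhere
\]
\end{proof}

The following example satisfies every hypothesis of Theorem 6.3 of \citet{XZ}, but not its conclusion.

\begin{Example}\label{ex}
Let $d=1$ and $c\equiv0$, and take
\[
b(x,k)=2\sin x-x,\qquad\sigma(x,k)=\cos x,\qquad q_{k,k+1}=1,\qquad q_{k,k-1}=k\quad(k\geq1),
\]
with all other rates zero. Assumptions \ref{A1} and \ref{A2} hold with $H=10$ and $\varphi(k)=k$. The rates do not depend on $x$, have range one, and satisfy Assumption \ref{A5}(a). For $V(x,k)=x^2+k$,
\[
\A V\le4|x|-2x^2+2-k\le-V+6.
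\]

The Stratonovich vector fields of $Y^{(k)}$ are $A_1=\cos x$ and $A_0=b+\frac12\sin x\cos x$. Their derivatives of all orders are bounded. At a zero $x_0$ of $A_1$ we have $|[A_1,A_0](x_0)|=|b(x_0)|\ne0$, because $x_0\ne\pm2$. So the parabolic H\"ormander condition holds everywhere. By H\"ormander's theorem, in the form of Theorem 1.3 of \citet{Ha}, these two properties imply that $Y^{(k)}$ has a transition density and is strong Feller.

Now let $\rho(x)=(\pi/2-x)^+$. We have $b(\pi/2)>0$ and $|b'|\le3$. Hence $b\ge-3\rho$ and $|\sigma|\le\rho$ on $(-\infty,\pi/2)$, and so
\[
\A(\rho^3)=-3\rho^2b+3\rho\sigma^2\le12\rho^3.
\]
All moments of $X$ are bounded on bounded time intervals. It\^o's formula and Gronwall's inequality therefore give $\E\rho(X(t))^3=0$ when $X(0)=2$, that is, $X(t)\ge\pi/2$ almost surely. By symmetry, $X(t)\le-\pi/2$ almost surely when $X(0)=-2$. Thus $P_t((2,0),\cdot)$ and $P_t((-2,0),\cdot)$ are mutually singular for every $t$. They cannot converge in total variation to the same measure.
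\end{Example}

\section{Concluding Remarks}\label{sec:CR}

The strong Feller property of $(X,\La)$ is decided on an arbitrarily short initial time interval, during which switches and large jumps are rare. For this reason it holds exactly when it holds in each regime, whatever the regularity or range of the rates. Ergodicity is different. It depends on where the process can go, and Example \ref{ex} shows that smoothing and a Lyapunov function do not settle this. Assumption \ref{A5}(b) is one convenient way to supply the missing information. For switching diffusions whose frozen transition laws are singular, see the controllability criteria of \citet{Cheng}.

\begin{thebibliography}{99}

\bibitem[Applebaum(2009)]{App}
Applebaum, D. (2009). \emph{L\'evy Processes and Stochastic Calculus}, 2nd ed. Cambridge University Press.

\bibitem[Cheng(2026)]{Cheng}
Cheng, Y. (2026). Minorization and exponential ergodicity for degenerate diffusions with countable switching. arXiv:2610.27680.

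\bibitem[Chung(1986)]{Chung}
Chung, K. L. (1986). Doubly-Feller process with multiplicative functional. In \emph{Seminar on Stochastic Processes, 1985}, 63--78. Birkh\"auser.

\bibitem[Chung and Zhao(1995)]{CZ}
Chung, K. L. and Zhao, Z. (1995). \emph{From Brownian Motion to Schr\"odinger's Equation}. Springer.

\bibitem[Feller(1940)]{Fe}
Feller, W. (1940). On the integro-differential equations of purely discontinuous Markoff processes. \emph{Trans. Amer. Math. Soc.}, 48:488--515.

\bibitem[Hairer(2011)]{Ha}
Hairer, M. (2011). On Malliavin's proof of H\"ormander's theorem. \emph{Bull. Sci. Math.}, 135:650--666.

\bibitem[Ikeda and Watanabe(1989)]{IW}
Ikeda, N. and Watanabe, S. (1989). \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed. North-Holland.

\bibitem[Kunwai and Zhu(2020)]{KZ}
Kunwai, K. and Zhu, C. (2020). On Feller and strong Feller properties and irreducibility of regime-switching jump diffusion processes with countable regimes. arXiv:2002.01422.

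\bibitem[Mao and Yuan(2006)]{MY}
Mao, X. and Yuan, C. (2006). \emph{Stochastic Differential Equations with Markovian Switching}. Imperial College Press.

\bibitem[Meyn and Tweedie(2009)]{MT}
Meyn, S. P. and Tweedie, R. L. (2009). \emph{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge University Press.

\bibitem[Nguyen and Yin(2016)]{NY}
Nguyen, D. H. and Yin, G. (2016). Modeling and analysis of switching diffusion systems: past-dependent switching with a countable state space. \emph{SIAM J. Control Optim.}, 54:2450--2477.

\bibitem[Shao(2015)]{Shao}
Shao, J. (2015). Strong solutions and strong Feller properties for regime-switching diffusion processes in an infinite state space. \emph{SIAM J. Control Optim.}, 53:2462--2479.

\bibitem[Skorokhod(1989)]{Sk}
Skorokhod, A. V. (1989). \emph{Asymptotic Methods in the Theory of Stochastic Differential Equations}. American Mathematical Society.

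\bibitem[Xi(2009)]{Xi09}
Xi, F. (2009). Asymptotic properties of jump-diffusion processes with state-dependent switching. \emph{Stochastic Process. Appl.}, 119:2198--2221.

\bibitem[Xi, Yin and Zhu(2018)]{XYZ}
Xi, F., Yin, G. and Zhu, C. (2018). Regime-switching jump diffusions with non-Lipschitz coefficients and countably many switching states: existence and uniqueness, Feller, and strong Feller properties. arXiv:1810.08334.

\bibitem[Xi, Zhai and Zhang(2025)]{XZZ}
Xi, F., Zhai, Y. and Zhang, Z. (2025). Stochastic Hamiltonian type jump diffusion systems with countable regimes: strong Feller property and exponential ergodicity. arXiv:2509.14951.

\bibitem[Xi and Zhu(2017)]{XZ}
Xi, F. and Zhu, C. (2017). On Feller and strong Feller properties and exponential ergodicity of regime-switching jump diffusion processes with countable regimes. arXiv:1702.01048.

\bibitem[Xi, Zhu and Wu(2020)]{XZW}
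Xi, F., Zhu, C. and Wu, F. (2020). On strong Feller property, exponential ergodicity and large deviations principle for stochastic damping Hamiltonian systems with state-dependent switching. arXiv:2005.10730.

\bibitem[Yin and Zhu(2010)]{YZ}
Yin, G. and Zhu, C. (2010). \emph{Hybrid Switching Diffusions: Properties and Applications}. Springer.

\bibitem[Zhang(2016)]{Zhang}
Zhang, S.-Q. (2016). Regime-switching diffusion processes: strong solutions and strong Feller property. arXiv:1603.03619.

\end{thebibliography}
\end{document}
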